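\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dt}{\partial_t}
\newcommand{\da}{d^{\mathfrak a}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\avg}{avg}
\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}

\title{On the threshold for anomalous dissipation\\
in the Maxwell-Landau-Lifshitz equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the local energy identity for weak solutions to the
Maxwell-Landau-Lifshitz equations in three dimensions. Dumas and Sueur proved it
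on a line of Besov spaces with more than $3/2$ derivatives. First we prove it
under a condition of Osgood type, which is weaker than the Onsager-critical
condition with $4/3$ derivatives, and in a wide range of Besov spaces with
arbitrarily few derivatives. The Osgood condition is optimal if a square
integrable applied field is allowed. Then we find the exact threshold for the
unforced system in space-time Besov spaces: for $3/2<p<6$ the identity holds in
$B^{3/p}_{p,c_0}$ and can fail in $B^{3/p}_{p,\infty}$. It also holds when
$\nabla m\in L^\infty_tL^3_x$ and can fail when
$\nabla m\in L^\infty_tL^{3,\infty}_x$. The counterexamples contain moving Bloch
points. They show in addition that the local energy inequality does not imply
uniqueness.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Presentation of the system}

The Maxwell-Landau-Lifshitz equations (MLL for short) govern a magnetic moment
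$m$, with values in the unit sphere $S^2$, and an electromagnetic field $(E,H)$.
We write them on $Q:=(0,T)\times\R^3$ in Gilbert's form:
\begin{gather}
\label{LL}
\dt m+m\times\dt m=2\sum_k\partial_k(m\times\partial_km)+2m\times(H+H_a),\\
\label{Max}
\dt H+\curl E=-\dt m,\qquad \dt E-\curl H=0,\qquad \Div E=\Div(H+m)=0 .
\end{gather}
Here $H_a\in L^2(Q)$ is a given applied field. The case $H_a=0$, which we call
\emph{unforced}, is the one considered by Dumas and Sueur in \cite{DS}.

\subsection{A formal identity}

Set
\[
e:=|E|^2+|H|^2+|\nabla m|^2,\qquad
f:=-2(\dt m\cdot\partial_km)_{k=1,2,3}+2E\times H .
\]
For smooth solutions the quantity
\begin{equation}
\label{defda}
\da:=\dt e+|\dt m|^2+\Div f-2H_a\cdot\dt m
\end{equation}
is zero. (The Poynting vector has the sign dictated by \eqref{Max}; it is
printed as $H\times E$ in \cite{DS}.) For weak solutions $\da$ is a
distribution, called the anomalous dissipation. With this convention, a loss of
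energy corresponds to $\da\leq0$.

\subsection{The Onsager problem for the MLL equations}

By analogy with Onsager's conjecture for the Euler equations, one asks how much
regularity forces $\da=0$. Dumas and Sueur adapted the commutator estimate of
Constantin, E and Titi \cite{CET} and obtained a sufficient condition with more
than $3/2$ derivatives in space. They observed that a count of derivatives
suggests the value $4/3$, which their method does not reach. They also raised
the question whether a sign condition on $\da$ selects a unique solution.

We know of no later improvement of their condition. The weak-strong uniqueness
theorem of \cite{DS} was extended in \cite{DIP}, and partially regular solutions
were constructed in \cite{DLW}. For the Navier-Stokes equations, criteria of this
kind go back to Lions and Shinbrot; see \cite{CCFS,CL} for the Besov versions.

Our examples have precedents for the harmonic map heat flow. Non-uniqueness is
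due to Coron \cite{Coron}, and to Alouges and Soyeur \cite{AS} for the
Landau-Lifshitz equation. Heat flows with displaced or moving point singularities
were built by Bertsch, Dal Passo and Pisante \cite{BDP} and by Pisante
\cite{Pisante}, and heat flows blowing up on a circle by D\'avila, del Pino,
Pesce and Wei \cite{DPPW}. Here we need the gyroscopic term, the coupling with
\eqref{Max}, the exact regularity and the value of $\da$. We obtain them by a
perturbation argument.

\subsection{Structure of the paper}

The results are stated in Section \ref{sres}. Section \ref{sloc} contains two
formulas for $\da$, and Section \ref{stech} three estimates. We combine them in
Section \ref{svan} to prove the positive results. The counterexamples are
constructed in Sections \ref{sbloch} and \ref{sring}. An Appendix deals with the
operator obtained by linearizing around a pair of Bloch points.

\section{Presentation of the results}
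\label{sres}

\subsection{A reminder of the weak theory}

By a \emph{weak solution} we mean a distributional solution of
\eqref{LL}-\eqref{Max} with
\[
|m|=1\text{ a.e.},\qquad \nabla m,\,E,\,H\in L^\infty(0,T;L^2(\R^3)),\qquad
\dt m\in L^2(Q).
\]
No energy inequality is assumed. If $H_a=0$, every initial datum of finite energy
with $|m_0|=1$ and $\Div E_0=\Div(H_0+m_0)=0$ gives rise to a global weak
solution such that
\begin{equation}
\label{EI}
\int_{\R^3}e(t)+\int_0^t\!\!\int_{\R^3}|\dt m|^2\leq\int_{\R^3}e(0)
\quad\text{for almost every }t,
\end{equation}
see \cite{CF} and \cite[Theorem 1]{DS}.

\subsection{Some Besov type conditions}

The letter $K$ always denotes a compact subset of $Q$. For $h\in\R^4$ we put
$\delta_hu:=u(\cdot+h)-u$ and $\delta^2_hu:=u(\cdot+h)-2u+u(\cdot-h)$. For
$y\in\R^3$ we abbreviate $\delta_{(0,y)}$ to $\delta_y$.

\begin{Definition}
Let $0<\alpha<2$ and $p,r\in[1,\infty]$. We write
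\begin{itemize}
\item $m\in\widetilde L^rB^\alpha_{p,\infty}$ if
$\|1_K\,\delta_y^2m\|_{L^r_tL^p_x}=O(|y|^\alpha)$ as $y\to0$ in $\R^3$, for
every $K$;
\item $m\in B^\alpha_{p,\infty}(Q)$ if $\|\delta_h^2m\|_{L^p(K)}=O(|h|^\alpha)$
as $h\to0$ in $\R^4$, for every $K$.
\end{itemize}
The last index becomes $c_0$ when $O$ is replaced by $o$. We also set
\[
S_K(\ell):=\sup_{|y|\leq\ell}\int_K|\delta_y\nabla m|^3\,dx\,dt\in[0,\infty].
\]
\end{Definition}

These spaces are local, and they contain the corresponding ones of \cite{DS}.
The result that we improve \cite[Theorem 7]{DS} says that $\da=0$ when $H_a=0$
and
\begin{equation}
\label{DScond}
m\in\widetilde L^3B^\alpha_{p,c_0},\qquad \frac32<\alpha<2,\qquad
p=\frac9{3\alpha-1}.
\end{equation}
By Bernstein's inequality \eqref{DScond} implies $S_K(\ell)=o(\ell)$. This last
condition means $m\in\widetilde L^3B^{4/3}_{3,c_0}$, which is the threshold
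suggested in \cite{DS}.

\subsection{Conditions on the regularity in space}

Our first result goes beyond that threshold.

\begin{Theorem}
\label{TOsgood}
Let $(m,E,H)$ be a weak solution such that, for every $K$,
\begin{equation}
\label{Osgood}
\int_0^1\frac{d\ell}{S_K(\ell)}=\infty .
\end{equation}
Then $\da=0$.
\end{Theorem}

Thus $S_K(\ell)=O(\ell)$ is enough, and so is $S_K(\ell)=O(\ell|\log\ell|)$. For
general exponents, put
\[
\alpha_*(p,r):=\max\Big(\frac2p+\frac2r,\ \frac3p+\frac1r\Big).
\]

\begin{Theorem}
\label{TBesov}
A weak solution satisfies $\da=0$ in each of the following cases.
\begin{enumerate}[i)]
\item $m\in\widetilde L^rB^\alpha_{p,\infty}$ with $1\leq p\leq\infty$,
$1\leq r<\infty$ and $\alpha_*(p,r)\leq\alpha<2$.
\item $1_K\nabla m\in L^\infty_tL^3_x$ for every $K$.
\end{enumerate}
\end{Theorem}

Part i) covers the line $p=9/(3\alpha-1)$, $r=3$, for all $\alpha\in[4/3,2)$,
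without the $c_0$ condition. It also covers $L^3_tC^{2/3}_x$, and
$\widetilde L^pB^{4/p}_{p,\infty}$ for arbitrarily large $p$.

\subsection{Conditions on the regularity in space and time}

Regularity in time can replace some regularity in space.

\begin{Theorem}
\label{TST}
A weak solution satisfies $\da=0$ in each of the following cases.
\begin{enumerate}[i)]
\item For some $a\geq2$ and $b$ with $1/a+2/b=1$, some finite $p>b/2$ and some
$q\in[1,2a)$, one has $m\in\widetilde L^pB^{b/p}_{p,\infty}$ and
\begin{equation}
\label{timecond}
\liminf_{h\to0^+}\ h^{-a}\int_K|m(t+h,x)-m(t,x)|^q\,dx\,dt=0
\quad\text{for every }K .
\end{equation}
\item $m\in B^{3/p}_{p,c_0}(Q)$ for some $p\in(3/2,6)$.
\end{enumerate}
\end{Theorem}

\subsection{Solutions with anomalous dissipation}

\paragraph{Moving Bloch points.}
The next theorem concerns the unforced system.

\begin{Theorem}
\label{TBloch}
Let $H_a=0$. There exist $T>0$, an initial datum, two points $P_\pm$ and a vector
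$F_0\neq0$ with the following property. For every $V\in\R^3$ with $|V|\leq1$
there is a weak solution on $(0,T)$ with this initial datum such that, with
$\gamma(t):=t^2V/2$:
\begin{enumerate}[i)]
\item $m(t)$ is discontinuous exactly at the two points $P_\pm+\gamma(t)$;
\item $\nabla m\in L^\infty_tL^{3,\infty}_x$, and
$m\in B^{3/p}_{p,\infty}(Q)\cap\widetilde L^\infty B^{3/p}_{p,\infty}$ for every
$p\in(3/2,\infty)$;
\item there are continuous functions $F_\pm$, with
$|F_\pm(t)-F_0|\leq|F_0|/2$, such that
\[
\langle\da,\chi\rangle=-\sum_\pm\int_0^T\gamma'(t)\cdot F_\pm(t)\,
\chi\big(t,P_\pm+\gamma(t)\big)\,dt\qquad\text{for all }\chi\in C^\infty_c(Q).
\]
\end{enumerate}
\end{Theorem}

Take $V=sF_0/|F_0|$ with $0<s\leq1$. Then $\da$ is a nonzero, nonpositive
measure. The energy of these solutions is continuous in time, so they satisfy
\eqref{EI}. By the existence theorem recalled above they extend to global weak
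solutions satisfying \eqref{EI}. Consequently, for the system and the class of
solutions of \cite{DS}:
\begin{itemize}
\item anomalous dissipation does occur;
\item $c_0$ cannot be replaced by $\infty$ in Theorem \ref{TST} ii), and $L^3$
cannot be replaced by $L^{3,\infty}$ in Theorem \ref{TBesov} ii);
\item one initial datum can have a continuum of solutions on $(0,T)$ with
$\da\leq0$, so this sign condition does not select a solution.
\end{itemize}

\paragraph{A collapsing ring.}
The conditions with finite $r$ are tested against a second mechanism, which uses
an applied field.

\begin{Theorem}
\label{TRing}
Let $\varpi:(0,1]\to(0,\infty)$ be smooth, with $\varpi(\ell)/\ell^{1/2}$
nondecreasing, $\varpi(\ell)/\ell^2$ nonincreasing and
$\int_0^1d\ell/\varpi(\ell)<\infty$. There exist $T>0$, $H_a\in L^2(Q)$ and a
weak solution for which $\da$ is a nonzero, nonpositive measure and
$S_K\leq C\varpi$ for every $K$. If $\varpi(\ell)=\ell\,(4-\log\ell)^2$, this
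solution belongs to $\widetilde L^rB^\alpha_{p,\infty}$ whenever
$0<\alpha<\min(2,2/p+2/r)$.
\end{Theorem}

Hence, when applied fields are allowed, \eqref{Osgood} is optimal, and so is
$\alpha_*(p,r)$ for $p\geq r$. In particular, on the line $p=9/(3\alpha-1)$,
$r=3$, the regularity $\widetilde L^3B^\alpha_{p,\infty}$ rules out anomalous
dissipation if and only if $\alpha\geq4/3$.

\subsection{A few extra comments}

Two questions remain open. First, for $H_a=0$, finite $r$ and regularity in space
only, we do not decide the range $3/p<\alpha<\alpha_*(p,r)$. For $p=r=3$ this is
$1<\alpha<4/3$. The known blow-up in dimension two \cite{WZZ} is faster than the
collapse in Theorem \ref{TRing}, so the unforced threshold may be lower than
$4/3$. Second, with an applied field and $p<r<\infty$, we do not decide the range
where $\alpha>3/p$ and $2/p+2/r\leq\alpha<3/p+1/r$.

The proofs of the positive results only use that $\dt m$ and the tension field of
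$m$ are square integrable. They apply equally to the harmonic map heat flow into
$S^2$.

\section{Local conservation: two formulas for the anomalous dissipation}
\label{sloc}

Let $\Pi_m$ be the orthogonal projection on $m^\perp$, and set
\begin{equation}
\label{deftau}
\tau:=\tfrac12(\dt m-m\times\dt m)-\Pi_m(H+H_a)\in L^2(Q).
\end{equation}
Equation \eqref{LL} is equivalent to the first of the two identities
\begin{equation}
\label{ell}
\sum_k\partial_k(m\times\partial_km)=m\times\tau,\qquad
\Delta m+|\nabla m|^2m=\tau .
\end{equation}
The second follows by testing the first with $m\times\varphi$. At almost every
time, both may be tested with bounded, compactly supported $H^1$ functions.
Mollifying the linear system \eqref{Max} gives
$\dt(|E|^2+|H|^2)+2\Div(E\times H)=-2H\cdot\dt m$. Therefore
\begin{equation}
\label{red}
\da=\dt|\nabla m|^2-2\sum_k\partial_k(\dt m\cdot\partial_km)+2\tau\cdot\dt m .
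\end{equation}

Fix once and for all a smooth radial $\phi\geq0$, of integral one, supported in
$B(0,1/2)$, and let $\psi:=\phi*\phi$. We write
$\psi^\ell:=\ell^{-3}\psi(\cdot/\ell)$, and $u_\ell:=\psi^\ell*u$ for the
convolution in $x$. The following formulas are in the spirit of Duchon and Robert
\cite{DR}.

\begin{Lemma}
\label{Lform}
Let $G_\ell:=\Pi_m(|\nabla m|^2m)_\ell=\Pi_m(\tau_\ell-\Delta m_\ell)$ and
$m^h:=m(\cdot+h,\cdot)$. For $\chi\in C_c^\infty(Q)$,
\begin{align}
\label{form1}
\langle\da,\chi\rangle&=\lim_{\ell\to0}\ 2\int_Q\chi\,\dt m\cdot G_\ell,\\
\label{form2}
\langle\da,\chi\rangle&=\lim_{h\to0^+}\ \frac1{2h}\int_Q\chi\,|m^h-m|^2
\big(|\nabla m^h|^2-|\nabla m|^2\big).
\end{align}
\end{Lemma}

\begin{proof}
Let $n:=\phi^\ell*m$. Then
$\dt|\nabla n|^2-2\sum_k\partial_k(\dt n\cdot\partial_kn)=-2\dt n\cdot\Delta n$,
so \eqref{red} gives
\[
\langle\da,\chi\rangle=\lim_{\ell\to0}2\int_Q\chi\,
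(\tau\cdot\dt m-\dt n\cdot\Delta n).
\]
Moving the mollifier from $\dt n$ to the other factors yields
\[
\int_Q\chi\,\dt n\cdot\Delta n=\int_Q\chi\,\dt m\cdot\Delta m_\ell
+O(\ell\|\Delta n\|_{L^2(Q)}).
\]
The error tends to zero because $\nabla m\in L^2(Q)$. Since $\tau_\ell\to\tau$
in $L^2$ and $m\cdot\dt m=0$, we get \eqref{form1}.

Now put $w:=m^h-m$, so that $m^h\cdot w=-m\cdot w=|w|^2/2$. Add the second
equations in \eqref{ell} at times $t$ and $t+h$, and test with $\chi w$:
\begin{multline*}
\int_Q\chi\big(|\nabla m^h|^2-|\nabla m|^2\big)
+\sum_k\int_Q\partial_k\chi\ \partial_k(m^h+m)\cdot w
+\int_Q\chi\,(\tau^h+\tau)\cdot w\\
=\frac12\int_Q\chi|w|^2\big(|\nabla m^h|^2-|\nabla m|^2\big).
\end{multline*}
Divide by $h$. Since $w/h\to\dt m$ in $L^2_\loc$, the three terms on the left
converge to the three terms of \eqref{red} tested with $\chi$.
\end{proof}

\section{Technicalities}
\label{stech}

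\subsection{A pointwise bound for the flux}

Denote by $\avg$ the average over $|y|\leq\ell$, and define
$\beta_\ell(t,x)\geq0$ by
\[
\beta_\ell^2:=\avg\Big(|\delta_y\nabla m|^2
+\int_0^1|\delta_{sy}\nabla m|^2ds\Big).
\]
By Jensen's inequality, $\int_K\beta_\ell^3\leq CS_K(\ell)$ and
$\|\beta_\ell\|_{L^2(Q)}\leq C\|\nabla m\|_{L^2(Q)}$.

\begin{Lemma}
\label{Lflux}
One has $|G_\ell|\leq C\min(\ell^{-2},\beta_\ell^2)+g_\ell$, where $g_\ell\to0$
in $L^2(Q)$.
\end{Lemma}

\begin{proof}
Where $\ell\beta_\ell>1$ we use $|G_\ell|\leq C\ell^{-2}+|\tau_\ell|$. This set
has measure $O(\ell^2)$, so
$g_\ell:=|\tau_\ell|1_{\{\ell\beta_\ell>1\}}$ tends to zero in $L^2$.

Consider now a point where $\beta:=\beta_\ell\leq1/\ell$. Put $A:=\nabla m(t,x)$
and $R(y):=\delta_ym-Ay$. For almost every such point,
$\avg|R|^2\leq\ell^2\beta^2$. Since $|m|=1$ and $m\cdot Ay=0$, we have
$|\delta_ym|^2=-2m\cdot R(y)$. Hence
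\[
\avg|\delta_ym|^2\leq2\ell\beta,\qquad
\ell^2|A|^2\leq C\avg\big(|\delta_ym|^2+|R|^2\big)\leq C\ell\beta .
\]
As $\Pi_mm=0$ and $\psi$ is even,
\[
G_\ell=\Pi_m\int\psi^\ell(y)\Big(|A|^2R(y)
+\big(2A:\delta_y\nabla m+|\delta_y\nabla m|^2\big)\delta_ym\Big)dy .
\]
Thus
$|G_\ell|\leq C\big(|A|^2\ell\beta+|A|\beta(\ell\beta)^{1/2}+\beta^2\big)
\leq C\beta^2$.
\end{proof}

\subsection{From the size of the oscillation set to the gradient}

For $\delta>0$ let $\mathcal B_\ell:=\{(t,x)\in Q:\ |m-m_\ell|>\delta\}$. The
next lemma is what allows very few derivatives. As in \cite{CWY}, we regard the
first equation in \eqref{ell} as a linear system whose coefficients oscillate
little. The level set argument is of the type used in \cite{CP}.

\begin{Lemma}
\label{Lgrad}
There is an absolute constant $\delta>0$ with the following property. If
$2<b\leq4$ and $|\mathcal B_\ell\cap K|=O(\ell^b)$ for every $K$, then
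$\nabla m\in L^{b,\infty}_\loc(Q)$.
\end{Lemma}

\begin{proof}
\emph{Step 1: a decomposition.}
Let $N$ be the fundamental solution of $\Delta$, and $N_\ell:=N-\psi^\ell*N$.
Since $\psi$ is radial, $N_\ell$ is supported in $\overline{B(0,\ell)}$. Moreover
$|\nabla^iN_\ell(x)|\leq C|x|^{-1-i}$ for $i\leq2$, and
$m-m_\ell=N_\ell*\Delta m$. With $j_k:=m\times\partial_km$ we have
$\partial_km=j_k\times m$, so by \eqref{ell}
\[
\Delta m=\sum_k\partial_k\big(j_k\times(m-m_\ell)\big)
+\sum_kj_k\times\partial_km_\ell+(m\times\tau)\times m_\ell .
\]
Since $\psi\geq0$ is smooth and compactly supported, $|\nabla\psi|^2\leq C\psi$.
The Cauchy-Schwarz inequality then gives
\[
\ell^2|\nabla m_\ell(x)|^2\leq C\int\psi^\ell(x-y)|m(y)-m_\ell(x)|^2dy
=C(1-|m_\ell(x)|^2)\leq C|m-m_\ell|(x).
\]
It follows that
\[
\nabla m=\nabla m_\ell+\mathcal K_\ell\Xi_\ell
+\nabla N_\ell*\big((m\times\tau)\times m_\ell\big),\qquad
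|\Xi_\ell|\leq C|m-m_\ell|^{1/2}|\nabla m|,
\]
where $\mathcal K_\ell$ is made of convolutions with $\nabla^2N_\ell$ and
$\ell^{-1}\nabla N_\ell$. By the Calder\'on-Zygmund theorem, $\mathcal K_\ell$ is
bounded on $L^{3/2}(Q)$ and on $L^5(Q)$ by an absolute constant.

Let $\zeta\in C_c^\infty(Q)$, $0\leq\zeta\leq1$, and $U:=|\zeta\nabla m|$. The
kernel $\nabla N_\ell$ has $L^1$ norm $O(\ell)$. The kernel of the commutator
$[\zeta,\mathcal K_\ell]$ is bounded by $C_\zeta|x-y|^{-2}1_{|x-y|\leq\ell}$.
Hence
\begin{equation}
\label{dec}
U\leq\frac{A}{\ell}+|\mathcal K_\ell(\zeta\Xi_\ell)|+\mathcal E_\ell,
\qquad\|\mathcal E_\ell\|_{L^2(Q)}=O(\ell),
\end{equation}
with an absolute constant $A$.

\emph{Step 2: level sets.}
Let $\mu(\Lambda):=|\{U>\Lambda\}|$ and $\ell:=4A/\Lambda$. Split
$\zeta\Xi_\ell$ according to whether $U\leq\Lambda$ or $U>\Lambda$. Apply
Chebyshev's inequality in $L^5$ to the first part, in $L^{3/2}$ to the second,
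and in $L^2$ to $\mathcal E_\ell$. Since $|m-m_\ell|\leq2$, we get from
\eqref{dec}
\[
\mu(\Lambda)\leq C_0\int_Q|m-m_\ell|^{3/4}
\min\big((U/\Lambda)^5,(U/\Lambda)^{3/2}\big)+O(\Lambda^{-4}),
\]
with $C_0$ absolute. Choose $\delta$ so that $C_0\delta^{3/4}=1/24$, and put
$\Upsilon(s):=\min(s^5,s^{7/4})$. Outside $\mathcal B_\ell$, the integrand
multiplied by $C_0$ is at most $\Upsilon(U/\Lambda)/24$. On
$\mathcal B_\ell\cap\supp\zeta$ it is at most $\Upsilon(U/\Lambda)/24+C$, because
$3/2<7/4$. Therefore
\begin{equation}
\label{goodl}
\mu(\Lambda)\leq\frac1{24}\int_0^\infty\Upsilon'(s)\,\mu(s\Lambda)\,ds
+C_1\Lambda^{-b}.
\end{equation}
This holds for large $\Lambda$ by the hypothesis, and for the other values
because $\mu\leq|\supp\zeta|$.

Let $w_n(\Lambda):=\min(\Lambda^b,n\Lambda^2)$ and
$M_n:=\sup_\Lambda w_n(\Lambda)\mu(\Lambda)$. This is finite since $U\in L^2$. We
have $w_n(\Lambda)\leq\max(s^{-4},s^{-2})\,w_n(s\Lambda)$ and
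\[
\int_0^\infty\Upsilon'(s)\max(s^{-4},s^{-2})\,ds=5+7=12 .
\]
So \eqref{goodl} gives $M_n\leq M_n/2+C_1$. Letting $n\to\infty$, we obtain
$\mu(\Lambda)\leq2C_1\Lambda^{-b}$.
\end{proof}

From now on $\delta$ has this value.

\subsection{A criterion in weak Lebesgue spaces}

\begin{Lemma}
\label{Lweak}
Let $a\geq2$, $1/a+2/b=1$, and let $\mathcal O\subset Q$ be open. If
$\nabla m\in L^{b,\infty}_\loc(\mathcal O)$ and \eqref{timecond} holds for some
$q<2a$ and all $K\subset\mathcal O$, then $\da=0$ in $\mathcal O$. In particular,
$\nabla m\in L^{4,\infty}_\loc(\mathcal O)$ implies $\da=0$ in $\mathcal O$.
\end{Lemma}

\begin{proof}
Let $K\subset\mathcal O$, $w:=m^h-m$ and $g:=|\nabla m^h|^2+|\nabla m|^2$. For
small $h$, $g$ is bounded in $L^{b/2,\infty}(K)$. Thus $\int_Zg\leq C|Z|^{1/a}$
for all measurable $Z\subset K$, and
\[
\int_K|w|^2g=\int_0^22s\int_{K\cap\{|w|>s\}}g\ ds
\leq C\Big(\int_K|w|^q\Big)^{1/a}\int_0^2s^{1-q/a}ds .
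\]
The last integral is finite, so the limit in \eqref{form2} is zero.

For $a=2$ and $q=3$, condition \eqref{timecond} always holds. Indeed $|w/h|^2$
converges in $L^1(K)$, while $w$ is bounded and tends to zero in measure.
\end{proof}

\section{Vanishing of anomalous dissipation: Proof of Theorems \ref{TOsgood},
\ref{TBesov} and \ref{TST}}
\label{svan}

\subsection{The Osgood condition: Proof of Theorem \ref{TOsgood}}

Suppose that $\langle\da,\chi\rangle\neq0$. Let $K:=\supp\chi$ and
$u:=|\chi\,\dt m|\in L^2$. By \eqref{form1} and Lemma \ref{Lflux}, there are
$c,\ell_*>0$ such that
\[
\int_Ku\,\min(\ell^{-2},\beta_\ell^2)\geq2c\qquad\text{for }\ell<\ell_* .
\]
For $k\geq0$ set $I_k:=\int(u-2^k)_+$ and $J_k:=\int\min(u,2^k)^3$. Writing
$u=(u-2^k)_++\min(u,2^k)$ and using H\"older's inequality, we find
\[
2c\leq\ell^{-2}I_k+CJ_k^{1/3}S_K(\ell)^{2/3}.
\]
Let $\ell_k:=(I_k/c)^{1/2}$, a nonincreasing sequence which tends to zero. Then
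\[
\frac1{S_K(\ell)}\leq CJ_k^{1/2}\qquad\text{whenever }\ell_k\leq\ell<\ell_* .
\]
We use this with $k=0$ for $\ell\geq\ell_0$, and with the index $k+1$ for
$\ell_{k+1}\leq\ell<\ell_k$:
\[
\int_0^{\ell_*}\frac{d\ell}{S_K(\ell)}
\leq C\ell_*J_0^{1/2}+C\sum_{k\geq0}I_k^{1/2}J_{k+1}^{1/2}
\leq C+C\sum_{k\geq0}\big(2^kI_k+2^{-k}J_{k+1}\big).
\]
Pointwise,
$\sum_k\big(2^k(u-2^k)_++2^{-k}\min(u,2^{k+1})^3\big)\leq Cu^2$. So the
right-hand side is finite. Since $S_K$ is nondecreasing, this contradicts
\eqref{Osgood}.

\subsection{Besov conditions in space: Proof of Part i) of Theorem \ref{TBesov}}

By Lemmas \ref{Lgrad} and \ref{Lweak}, it is enough to show that
$|\mathcal B_\ell\cap K|=O(\ell^4)$. Since $\psi$ is even,
$m_\ell-m=\frac12\int\psi^\ell(y)\,\delta_y^2m\,dy$, and so
\begin{equation}
\label{approx}
\|1_K(m-m_\ell)\|_{L^r_tL^p_x}=O(\ell^\alpha)\quad\text{for every }K .
\end{equation}

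\paragraph{Case $p\geq r$.}
Let $\nu(t)$ be the measure of the section of $\mathcal B_\ell\cap K$ at time
$t$. We have $\nu(t)\leq C\ell^2$, because $\nabla m\in L^\infty_tL^2_x$. Where
$\nu(t)>0$ we also have $\nu(t)^{r/p}\leq C\|1_K(m-m_\ell)(t)\|_{L^p}^r$. Hence
\[
|\mathcal B_\ell\cap K|\leq C\ell^{2(1-r/p)+\alpha r}\leq C\ell^4 .
\]

\paragraph{Case $p<r$.}
Write $m_{\ell/2}-m_\ell=(m-m_\ell)_{\ell/2}-(m-m_{\ell/2})_\ell$. Young's
inequality and \eqref{approx}, on a larger compact set, give
\[
\|m_{\ell/2}-m_\ell\|_{L^r(K)}\leq C\ell^{\alpha-3/p+3/r}\leq C\ell^{4/r}.
\]
Summing over dyadic scales gives $\|m-m_\ell\|_{L^r(K)}^r=O(\ell^4)$, and
Chebyshev's inequality concludes.

\subsection{The endpoint: Proof of Part ii) of Theorem \ref{TBesov}}

The class $\nabla m\in L^\infty_tL^n_x$ was studied for the heat flow by Wang
\cite{Wang}. We use the following case of \cite[Theorem 1.2]{Sharp}, a result
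which extends the $\eps$-regularity theorem of Evans \cite{Evans}. There is
$\eta_0>0$ such that, if $u\in H^1(B_1;S^2)$ solves
$\Delta u+|\nabla u|^2u=\tau$ in the unit ball of $\R^3$, and
\[
\sup_{x\in B_1,\,\rho>0}\ \frac1\rho\int_{B(x,\rho)\cap B_1}|\nabla u|^2
+\int_{B_1}|\tau|^2\leq\eta^2\leq\eta_0^2,
\]
then $\|\nabla u\|_{L^4(B_{1/2})}\leq C\eta$. In particular the oscillation of
$u$ on $B_{1/2}$ is at most $C\eta$. (The theorem is applied to $u$ minus its
mean, with the antisymmetric potential $u^i\nabla u^j-u^j\nabla u^i$.)

We work near a compact set $K$. For almost every $t$, the map $u:=m(t)$ satisfies
$\Delta u\in L^{3/2}_\loc$, hence $u\in W^{2,3/2}_\loc$. We may therefore
multiply the equation by $(y-x)\cdot\nabla u(y)$ and integrate over $B(x,\rho)$.
With $\Theta(x,\rho):=\rho^{-1}\int_{B(x,\rho)}|\nabla u|^2$, this gives the
usual monotonicity inequality
$\partial_\rho\Theta\geq-2\rho^{-1/2}\|\tau\|_{L^2(B(x,\rho))}\Theta^{1/2}$. Thus
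\begin{equation}
\label{mono}
\Theta(x,\rho)^{1/2}\leq\Theta(x,R)^{1/2}+2R^{1/2}\|\tau\|_{L^2(B(x,R))}
\qquad\text{for }\rho\leq R .
\end{equation}
H\"older's inequality gives
$\Theta(x,\rho)^{3/2}\leq C\rho^{-1}\int_{B(x,\rho)}|y-x|\,|\nabla u|^3dy$,
whence
\[
\int_0^s\Theta(x,\rho)^{3/2}\,\frac{d\rho}\rho\leq C\int_{B(x,s)}|\nabla u|^3
\leq C
\]
for small $s$. So, given $\eta>0$, there is $A$ independent of $(t,x)\in K$ such
that, for small $\ell$, some $R\in[4\ell,A\ell]$ satisfies
$\Theta(x,R)\leq\eta^2$.

Suppose that $A\ell\int_{B(x,A\ell)}|\tau|^2\leq\eta^2$. By \eqref{mono},
$\Theta(y,\rho)\leq16\eta^2$ for all $y\in B(x,R/2)$ and $\rho\leq R/2$. If
$\eta$ is small, the result quoted above, rescaled to $B(x,R/2)$, shows that $u$
oscillates by at most $\delta$ on $B(x,\ell)$. Hence, up to a null set,
\[
\mathcal B_\ell\cap K\subset
\Big\{(t,x):\ A\ell\int_{B(x,A\ell)}|\tau(t)|^2>\eta^2\Big\}.
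\]
The set on the right has measure at most
$C\eta^{-2}(A\ell)^4\|\tau\|^2_{L^2(Q)}$. Lemmas \ref{Lgrad} and \ref{Lweak}
conclude the proof.

\subsection{Conditions in space and time: Proof of Theorem \ref{TST}}

In case i), \eqref{approx} with $r=p$ gives
$|\mathcal B_\ell\cap K|=O(\ell^b)$, and we apply Lemmas \ref{Lgrad} and
\ref{Lweak}.

In case ii), choose $q$ with $\max(p,3)<q<6$. Since $|\delta_h^2m|\leq4$, we have
$m\in B^{3/q}_{q,c_0}(Q)$. As $3/q<1$, Marchaud's inequality allows first
differences in place of second ones: $\int_K|\delta_hm|^q=o(|h|^3)$. So i)
applies with $a=b=3$.

\section{Moving Bloch points: Proof of Theorem \ref{TBloch}}
\label{sbloch}

We prescribe the motion of the two singular points, and let the profile of $m$ at
each of them evolve in the family of M\"obius maps.

\subsection{The initial datum}

Call \emph{M\"obius map} any conformal diffeomorphism of $S^2$, of either
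orientation. Such maps are harmonic. Set
\[
F(\omega):=\int_{S^2}|\nabla\omega(\theta)|^2\,\theta\,d\theta .
\]
This vector is known from the work of Brezis, Coron and Lieb \cite{BCL} as the
force on the singularity of $\omega(x/|x|)$. Let $\omega_+$ be the dilation by a
factor $\kappa\neq1$ in a stereographic coordinate, and $\omega_-:=-\omega_+$.
The density $|\nabla\omega_\pm|^2$ is a strictly monotone function of $\theta_3$,
so $F_0:=F(\omega_+)=F(\omega_-)\neq0$.

Consider the Jacobi operator
$J:=-\Pi_{\omega_\pm}\Delta_{S^2}-|\nabla\omega_\pm|^2$, acting on fields
orthogonal to $\omega_\pm$. For $\kappa=1$ it is the Hodge Laplacian minus $2$,
with eigenvalues $l(l+1)-2$, $l\geq1$, of multiplicities $2(2l+1)$. Its quadratic
form is conformally invariant. By the min-max principle we can fix $\kappa\neq1$
close to $1$ such that
\begin{equation}
\label{gap}
J\geq0,\qquad\dim\ker J=6,\qquad J\geq2\text{ on }(\ker J)^\perp .
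\end{equation}
Then $\ker J$ is the tangent space to the M\"obius maps at $\omega_\pm$. Let
$k_1,\dots,k_6$ be an orthonormal basis of it.

Take $P_\pm:=(\pm5,0,0)$, and let $(\rho,\theta)$ be polar coordinates around
whichever of these points is closer. The degrees of $\omega_\pm$ add up to zero.
So there is $m_0:\R^3\to S^2$, smooth outside $\{P_\pm\}$, equal to
$\omega_\pm(\theta)$ on $B(P_\pm,2)$ and to $e_3$ outside a large ball. With
$\mathbb Q$ the $L^2$ projection on gradients, set
\[
E_0:=0,\qquad H_0:=-\mathbb Q(m_0-e_3)\in H^1(\R^3).
\]

\subsection{Functional setting}

Let $\chi_\pm(\rho)$ be smooth cut-off functions, supported in $B(P_\pm,1)$ and
equal to $1$ on $B(P_\pm,1/2)$. Let $W:=\{w\in H^2(\R^3):w(P_\pm)=0\}$. Hardy's
inequalities give
\begin{equation}
\label{Hardy}
\|\rho^{-2}w\|_{L^2}+\|\rho^{-1}\nabla w\|_{L^2}\leq C\|w\|_{H^2}
\qquad\text{for }w\in W .
\end{equation}
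Let $\mathcal A$ be the space of functions
\[
u=u_\infty(1-\chi_+-\chi_-)+\sum_\pm\chi_\pm u_\pm(\theta)+w,\qquad
u_\infty\in\R,\quad u_\pm\in C^2(S^2),\quad w\in W,
\]
with the sum of the norms. By \eqref{Hardy} and $H^1\subset L^4$, it is a Banach
algebra up to an equivalent norm. It embeds in $L^\infty$, and $\nabla$ maps it
into $L^2$. For the same reasons,
\[
\mathcal T(u):=\Delta u+|\nabla u|^2u
-\sum_\pm\chi_\pm\rho^{-2}
\big(\Delta_{S^2}u_\pm+|\nabla_{S^2}u_\pm|^2u_\pm\big)
\]
is a continuous polynomial map from $\mathcal A^3$ to $L^2$. The sum vanishes
when the profiles $u_\pm$ are M\"obius maps.

Let $X:=\{z\in L^2(\R^3;\R^3):z\cdot m_0=0\}$, $X_1:=X\cap H^1$,
$\Pi_0:=\Pi_{m_0}$ and $\ii z:=m_0\times z$. For $z\in X$ define
$c^\pm(z)=(c_i^\pm(z))_{i\leq6}$ by
\[
c_i^\pm(z)(x):=\chi_\pm(x)\int_{S^2}z(P_\pm+\rho\theta')\cdot k_i(\theta')
\,d\theta' .
\]
These maps are bounded for the $L^2$ and $L^\infty$ norms. The following lemma is
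proved in the Appendix.

\begin{Lemma}
\label{LJacobi}
There is a positive definite self-adjoint operator $L$ on $X$, with form domain
$X_1$, which commutes with $\ii$ and differs from $-\Pi_0\Delta-|\nabla m_0|^2$,
away from $P_\pm$, by a bounded multiplication operator. Every $z$ in its domain
$D$ satisfies $c^\pm(z)\in H^2$ and
$z-\sum_{\pm,i}c_i^\pm(z)k_i(\theta)\in W^3$, with norms at most $C\|z\|_D$.
\end{Lemma}

In particular $D\subset\mathcal A^3$, and Agmon's inequality gives
\begin{equation}
\label{Agmon}
\|z\|_{L^\infty}\leq C\|z\|_X^{1/4}\|z\|_D^{3/4}.
\end{equation}

Let $c\mapsto\omega^\pm_c$ be a real analytic parametrization of the M\"obius
maps near $\omega_\pm$, by small $c\in\R^6$, such that
\[
\Psi_\pm(c,\theta):=\omega_c^\pm(\theta)-\omega_\pm(\theta)
-\sum_ic_ik_i(\theta)=O(|c|^2).
\]
For $z$ in a small ball $\mathcal U$ around $0$ in $D$, set
\[
Y(z):=m_0+z+\sum_\pm\Psi_\pm(c^\pm(z),\theta),\qquad\Phi(z):=Y(z)/|Y(z)| .
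\]
Expanding in power series in the algebra $\mathcal A$, we obtain the following
properties.
\begin{itemize}
\item $\Phi:\mathcal U\to\mathcal A^3$ is analytic, $\Phi(0)=m_0$ and
$\Phi'(0)z=z$.
\item The profile of $\Phi(z)$ at $P_\pm$ is the M\"obius map $\omega^\pm_c$ with
$c=c^\pm(z)(P_\pm)$.
\item $\Phi'(z)y$ is a combination of $y$ and $c^\pm(y)$ with coefficients in
$L^\infty$ which depend analytically on $z$. Hence $\Phi'$ is also analytic from
$\mathcal U$ to $\mathcal L(X,L^2)$.
\end{itemize}
We shrink $\mathcal U$ so that $\Phi(z)\cdot m_0>0$, so that $\Pi_0\Phi'(z)$ is
invertible on $X$, and so that these maps have bounded derivatives.

\subsection{The equations in the moving frame}

We take $T\leq1/2$, so that $|\gamma'|\leq1/2$ and $|\gamma''|\leq1$. We seek
\[
m(t,x)=\tilde m(t,x-\gamma(t)),\qquad\tilde m=\Phi(z),\qquad z(0)=0,
\]
and we put $\tilde H(t,x):=H(t,x+\gamma(t))$. Since $\mathcal A\subset
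W^{2,1}_\loc$, equation \eqref{LL} with $H_a=0$ is equivalent to
\[
\Phi'(z)\dot z=\gamma'\cdot\nabla\tilde m
+(1+\tilde m\times)\big(\mathcal T(\tilde m)+\Pi_{\tilde m}\tilde H\big).
\]
Both sides are orthogonal to $\tilde m$, and $\Pi_0$ is injective on
$\tilde m^\perp$. Applying $(\Pi_0\Phi'(z))^{-1}\Pi_0$, we get the equivalent
equation
\begin{equation}
\label{ode}
\dot z=\mathcal F(z,\tilde H,\gamma').
\end{equation}
Here $\mathcal F:\mathcal U\times L^2\times\R^3\to X$ is analytic, and affine in
its last two arguments. The element
\[
z_1:=\mathcal F(0,H_0,0)=(1+\ii)\big(\mathcal T(m_0)+\Pi_0H_0\big)
\]
belongs to $X_1$. Indeed $\mathcal T(m_0)$ is smooth and compactly supported away
from $P_\pm$, and $\Pi_0H_0\in H^1$ by Hardy's inequality.

\paragraph{The linearized equation.}
The derivative of $\Pi_0\mathcal T(\Phi(z))$ at $z=0$ is
$y\mapsto\Pi_0\Delta y+|\nabla m_0|^2y$. In the other terms of
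$\partial_z\mathcal F(0,H_0,0)y$, a fixed $L^2$ function is multiplied by $y$ or
$c^\pm(y)$. Thus
\[
\mathcal L:=\partial_z\mathcal F(0,H_0,0)=-(1+\ii)L+\mathcal R,\qquad
\|\mathcal Ry\|_X\leq C(\|y\|_X+\|y\|_{L^\infty}).
\]
Let $\mathcal Y:=L^2(0,T;D)\cap H^1(0,T;X)$, with the norm
$\|y\|_{L^2D}+\|\dot y\|_{L^2X}+\|y\|_{L^\infty X}$. For $y_0\in X_1$ and
$u\in L^2(0,T;X)$, the problem $\dot y=\mathcal Ly+u$, $y(0)=y_0$, has a unique
solution in $\mathcal Y$, and
\begin{equation}
\label{maxreg}
\|y\|_{\mathcal Y}\leq C_*\big(\|y_0\|_{X_1}+\|u\|_{L^2X}\big),
\end{equation}
with $C_*$ independent of $T$. To see this, take the inner product with $Ly$, use
$\langle\ii Ly,Ly\rangle=0$, and absorb $\mathcal Ry$ by \eqref{Agmon} and
Gronwall's lemma. Existence follows from the spectral theorem when
$\mathcal R=0$, and then from the method of continuity.

\paragraph{The Maxwell field.}
Let $R:=C_*\|z_1\|_{X_1}+1$ and
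$\mathcal Y_R:=\{y\in\mathcal Y:\ y(0)=z_1,\ \|y\|_{\mathcal Y}\leq R\}$. For
$y\in\mathcal Y_R$ put $z:=\int_0^ty$. Then $\|z\|_{L^\infty D}\leq RT^{1/2}$, so
$z(t)\in\mathcal U$ if $T$ is small. The corresponding $m$ satisfies
$\dt m=g(t,x-\gamma(t))$, where
\begin{gather*}
g=\Phi'(z)y-\gamma'\cdot\nabla\Phi(z),\qquad g(0)=z_1,\\
\dt g=\Phi'(z)\dot y+\Phi''(z)(y,y)-\gamma''\cdot\nabla\Phi(z)
-\gamma'\cdot\nabla(\Phi'(z)y).
\end{gather*}
Since $\|\Phi''(z)(y,y')\|_{L^2}\leq C\|y\|_D\|y'\|_X$, the map $y\mapsto\dt g$
is bounded and Lipschitz from $\mathcal Y_R$ to $L^2(Q)$. Here and below the
constants do not depend on $T$ or $V$.

Let $(E,H)$ solve \eqref{Max} with data $(E_0,H_0)$, and write
$H=-\mathbb Q(m-e_3)+H^\perp$. The pair $(E,H^\perp)$ is divergence free and
vanishes initially. Its Fourier transform is a combination, with bounded
coefficients, of the integrals
\[
\int_0^te^{\pm i(t-s)|\xi|-i\xi\cdot\gamma(s)}\,\hat g(s,\xi)\,ds .
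\]
The first derivative of the phase has modulus at least $|\xi|/2$, and the second
has modulus at most $|\xi|$. An integration by parts in $s$ gives
\[
\|(E,H^\perp)\|_{L^\infty H^1}\leq
C\big(\|g(0)\|_{L^2}+\|\dt g\|_{L^1L^2}\big).
\]
Moreover $\dt\tilde H$ is the translate of
$-\curl E+\gamma'\cdot\nabla H^\perp$, minus
$(1-\mathbb Q)g+\mathbb Q\Phi'(z)y$. Hence
\begin{equation}
\label{HLip}
y\mapsto\dt\tilde H\quad\text{is bounded and Lipschitz from $\mathcal Y_R$ to
}L^\infty(0,T;L^2).
\end{equation}

\paragraph{The fixed point.}
For $y\in\mathcal Y_R$ put
\[
\mathcal N(y):=\big(\partial_z\mathcal F-\mathcal L\big)y
+\partial_H\mathcal F\ \dt\tilde H+\partial_{\gamma'}\mathcal F\ \gamma'',
\]
where the derivatives of $\mathcal F$ are taken at $(z,\tilde H,\gamma')$. This
point stays within $CT^{1/2}$ of $(0,H_0,0)$ in $D\times L^2\times\R^3$. It
depends on $y$, in the supremum norm, with Lipschitz constant $CT^{1/2}$. By
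\eqref{HLip}, the last two terms of $\mathcal N$ are bounded and Lipschitz with
values in $L^\infty(0,T;X)$. So both the size and the Lipschitz constant of
$\mathcal N:\mathcal Y_R\to L^2(0,T;X)$ are $O(T^{1/2})$.

By \eqref{maxreg} and the contraction principle, for small $T$ there is
$y\in\mathcal Y_R$ with $\dot y=\mathcal Ly+\mathcal N(y)$. This says that
$y-\mathcal F(z,\tilde H,\gamma')$ is constant in time, and it vanishes at $t=0$.
So \eqref{ode} holds, and we have a weak solution to the unforced MLL equations
with
\begin{equation}
\label{regm}
\tilde m\in H^1(0,T;\mathcal A^3),\qquad\dt^2\tilde m\in L^2(Q),\qquad
(E,H)\in C([0,T];L^2).
\end{equation}

\subsection{Regularity and dissipation}

From now on $(\rho,\theta)$ are centred at $P_\pm+\gamma(t)$. For $\rho<1/2$ we
have $m=\omega_\pm(t,\theta)+w$. Here $\omega_\pm(t,\cdot)$ is a M\"obius map,
continuous in $t$ and within $CT^{1/2}$ of $\omega_\pm$ in $C^2$, and $w$ is,
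after translation, bounded in $W$. This gives i) and the bound on $\nabla m$ in
$L^\infty_tL^{3,\infty}_x$. It also shows that
$F_\pm(t):=F(\omega_\pm(t,\cdot))$ is as close to $F_0$ as claimed, if $T$ is
small.

By \eqref{regm}, $|\nabla^2_{t,x}m|\leq C\rho^{-2}+u$ with $u\in L^2(Q)$. The
part of $K$ where $\rho\leq4|h|$ has measure $O(|h|^3)$. On the rest we use
$|\delta_h^2m|\leq|h|^2\int_{-1}^1|\nabla^2_{t,x}m(\cdot+sh)|\,ds$. For
$3/2<p\leq2$ we get
\[
\int_K|\delta^2_hm|^p\leq C|h|^3+C|h|^{2p}\big(1+|h|^{3-2p}\big)=O(|h|^3).
\]
The same bound follows for $p>2$, because $m$ is bounded. The argument also works
at each fixed time for spatial increments, with uniform constants. This proves
ii).

Away from the two curves, $\nabla m\in L^4_\loc$, so $\da=0$ there by Lemma
\ref{Lweak}. Let $\eta$ be smooth, equal to $1$ near $0$ and to $0$ on
$[1,\infty)$, and put $\eta_\eps:=\eta(\rho/\eps)$. Then
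$\langle\da,\chi\rangle=\langle\da,\chi\eta_\eps\rangle$ and
$\dt\eta_\eps=-\eps^{-1}\eta'(\rho/\eps)\,\gamma'\cdot\theta$. By \eqref{red}, as
$\eps\to0$,
\[
\langle\da,\chi\rangle=\int_Q\frac{\chi}{\eps}\,\eta'\Big(\frac\rho\eps\Big)
\Big(|\nabla m|^2\,\gamma'\cdot\theta+2\,\dt m\cdot\partial_\rho m\Big)+o(1).
\]
Now $\partial_\rho m=\partial_\rho w$, and by \eqref{Hardy}
$\|\nabla w(t)\|_{L^2(\rho<\eps)}\leq C\eps$. So the term containing $\dt m$ is
at most $C\|\dt m\|_{L^2(\rho<\eps)}$, which tends to zero. By the same bound we
may replace $|\nabla m|^2$ by $\rho^{-2}|\nabla_{S^2}\omega_\pm(t,\theta)|^2$,
with an error $O(\eps^{1/2})$. Since $\int_0^\infty\eta'=-1$, we obtain iii).

\section{A collapsing ring: Proof of Theorem \ref{TRing}}
\label{sring}

Let $\varrho:=(x_1^2+x_2^2)^{1/2}$ and $\zeta:=\varrho-2+ix_3$, and let
$\mathcal C$ be the circle $\{\zeta=0\}$. Let $\eta$ be a smooth function of
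$\zeta$, equal to $1$ for $|\zeta|\leq1/2$ and to $0$ for $|\zeta|\geq1$. Denote
by $\sigma:\mathbb C\cup\{\infty\}\to S^2$ the inverse stereographic projection
with $\sigma(0)=e_3$. For $0<\lambda\leq1/4$ define
\[
u^\lambda(x):=\sigma\big(\eta(\zeta)(\lambda/\zeta)^3\big).
\]
A derivative of order $j$ of $u^\lambda-e_3$, with respect to $(\lambda,x)$, is
bounded by $C_j\lambda^{-j}(1+|\zeta|/\lambda)^{-3}$. Its $L^p(\R^3)$ norm is
therefore at most $C_j\lambda^{2/p-j}$, for $1\leq p\leq\infty$.

The tension field $\Delta u^\lambda+|\nabla u^\lambda|^2u^\lambda$ is the sum of
$\varrho^{-1}\partial_\varrho u^\lambda$ and of the tension field in the variable
$\zeta$. The latter vanishes for $|\zeta|\leq1/2$, where $u^\lambda$ is conformal
in $\zeta$, and is bounded and compactly supported elsewhere. So the tension
field is bounded in $L^2(\R^3)$, uniformly in $\lambda$.

Let $t_*:=\int_0^{1/4}\varpi$ and $T:=2t_*$, and define $\lambda(t)$ by
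$\int_0^{\lambda(t)}\varpi=t_*-t$. Set $m(t):=u^{\lambda(t)}$ for $t<t_*$ and
$m(t):=e_3$ for $t\geq t_*$. Then $m-e_3$ is continuous in time with values in
$L^2$, $\nabla m\in L^\infty_tL^2_x$, and
\[
\int_Q|\dt m|^2\leq C\int_0^{t_*}\lambda'(t)^2dt
=C\int_0^{1/4}\frac{d\lambda}{\varpi(\lambda)}<\infty .
\]
Solve \eqref{Max} with $E_0=0$ and $H_0=-\mathbb Q(m(0)-e_3)$, and put
\[
H_a:=\tfrac12(\dt m-m\times\dt m)-(\Delta m+|\nabla m|^2m)-H\in L^2(Q).
\]
By \eqref{deftau} and \eqref{ell}, $(m,E,H)$ is a weak solution.

The map $m$ is smooth for $t\neq t_*$. A rational map of degree $3$ has Dirichlet
integral $24\pi$, so $|\nabla m(t)|^2$ converges, as $t\uparrow t_*$, to $24\pi$
times the length measure on $\mathcal C$. It vanishes afterwards. Hence
\eqref{red} gives
\[
\langle\da,\chi\rangle=-24\pi\int_{\mathcal C}\chi(t_*,\cdot).
\]
By the monotonicity assumptions on $\varpi$,
\[
S_K(\ell)\leq C\int_0^{1/4}\frac1\lambda\min\Big(1,\frac\ell\lambda\Big)^3
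\varpi(\lambda)\,d\lambda\leq C\varpi(\ell).
\]
Finally, for $t<t_*$,
\[
\|\delta_y^2m(t)\|_{L^p}\leq C\lambda^{2/p}\min(1,|y|/\lambda)^2
\leq C|y|^\alpha\lambda^{2/p-\alpha}.
\]
For $\varpi(\ell)=\ell(4-\log\ell)^2$, the function $\lambda(t)^{2/p-\alpha}$
belongs to $L^r(0,t_*)$ whenever $\alpha<2/p+2/r$. This completes the proof.

\appendix

\section*{Appendix: proof of Lemma \ref{LJacobi}}

On $X_1$ consider the quadratic forms
\[
j(z):=\int|\nabla z|^2-|\nabla m_0|^2|z|^2,\qquad
q(z):=\int|\Pi_0\nabla z|^2-\tfrac12|\nabla m_0|^2|z|^2+\Lambda|z|^2 .
\]
They are continuous by Hardy's inequality. We have
$|\nabla z|^2=|\Pi_0\nabla z|^2+\sum_k(\partial_km_0\cdot z)^2$. Near $P_\pm$ the
last sum equals $\frac12|\nabla m_0|^2|z|^2$, because $\omega_\pm$ is conformal.
So $q-j$ is the form of a bounded multiplication operator. The form $q$ is
invariant under $\ii$, since $\Pi_0\partial_k(\ii z)=\ii\,\Pi_0\partial_kz$.

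If $z$ is supported in $B(P_\pm,2)$, then
\begin{equation}
\label{polar}
j(z)=\int_0^2\Big(\|\partial_\rho z\|^2_{L^2(S^2)}
+\rho^{-2}\langle Jz,z\rangle_{L^2(S^2)}\Big)\rho^2d\rho .
\end{equation}
By \eqref{gap} and Hardy's inequality this is at least
$\frac14\|z/\rho\|_{L^2}^2$. A partition of unity then shows that, for large
$\Lambda$, $q(z)$ controls $\|z\|_{L^2}^2+\|z/\rho\|_{L^2}^2$ for all
$z\in X_1$, and hence controls $\|z\|_{H^1}^2$. Let $L$ be the operator
associated with $q$. It remains to describe its domain.

Let $z\in D$. Away from $P_\pm$, the $H^2$ bound is the usual elliptic estimate.
The field $v:=\chi_\pm z$ satisfies $j(v,\varphi)=\int u\cdot\varphi$ for all
$\varphi\in X_1$, where $u\in X$ and $\|u\|_X\leq C\|z\|_D$. Take
$\varphi=\varphi_0(\rho)k_i(\theta)$ and use \eqref{polar}. We find that the
radial function $c_i:=c_i^\pm(z)$ solves
$-\Delta c_i=\int_{S^2}u\cdot k_i\,d\theta$ in $\R^3$. Hence $c_i\in H^2$.

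The remainder $w:=v-\sum_ic_ik_i$ is orthogonal to $\ker J$ on each sphere. It
solves the same equation as $v$, with $u$ replaced by its projection $u^\perp$.
Test it with $\varphi_\eps^2w$, where $\varphi_\eps:=(\rho^2+\eps^2)^{-1/2}$.
Since $|\nabla\varphi_\eps|\leq\varphi_\eps/\rho$ and $\varphi_\eps\leq1/\rho$,
\eqref{gap} gives
\[
(2-1)\Big\|\frac{\varphi_\eps w}\rho\Big\|_{L^2}^2
\leq j(\varphi_\eps w)-\int|\nabla\varphi_\eps|^2|w|^2
=\int u^\perp\cdot\varphi_\eps^2w
\leq\|u\|_{L^2}\Big\|\frac{\varphi_\eps w}\rho\Big\|_{L^2}.
\]
Letting $\eps\to0$, we get $\|\rho^{-2}w\|_{L^2}\leq\|u\|_{L^2}$. Since
$w\cdot m_0=0$, the equation yields
\[
|\Delta w|\leq|u^\perp|+C\rho^{-1}|\nabla w|+C\rho^{-2}|w|
\quad\text{away from }P_\pm .
\]
Rescaled interior estimates on dyadic annuli then bound $\rho^{-1}\nabla w$ and
$\nabla^2w$ in $L^2$ by $C\|u\|_{L^2}$. These weighted bounds imply
$w\in W^3$, which ends the proof.

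\end{document}
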